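\documentclass[11pt]{article}
\usepackage[a4paper,total={155mm,237mm},left=27.5mm,top=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SOn}[1]{\operatorname{SO}(#1)}
\newcommand{\On}[1]{\operatorname{O}(#1)}
\newcommand{\GL}[1]{\operatorname{GL}(#1)}
\newcommand{\sphere}[1]{\mathbb{S}^{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
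\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Hadwiger's classification theorem on the sphere via a cylinder dissection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the spherical Hadwiger theorem, which classifies the continuous,
rotation-invariant valuations on closed convex cones in $\R^n$, by one
dissection and one induction. The sum of a polyhedral cone and a generic line
splits into the cone itself and one piece over each facet. For a valuation
that vanishes on subspaces, the induction hypothesis shows that the whole has
value zero and that each facet piece has mean value zero. The proof needs no
triangulations, no signed decompositions and no preliminary passage from
$\SOn n$ to $\On n$.
\end{abstract}

\section{Introduction}
By a theorem of Hadwiger, the intrinsic volumes span the space of continuous
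valuations on Euclidean convex bodies that are invariant under rigid
motions~\cite{Had57,Kla95}. McMullen asked whether the same is true on the
sphere, or equivalently for closed convex cones~\cite[Problem~49]{GS79}.
Affirmative answers were given in 2026 by Knoerr~\cite{Kno26a} and,
independently, by Wang and Wu~\cite{WW26}. Lotz then gave two further
elementary arguments~\cite{Lot26a,Lot26b}.

The purpose of this paper is to give a simpler proof. Its geometric content
is that a line meeting a convex polyhedron consists of an interval inside the
polyhedron and at most two rays, each leaving through a facet.

\begin{theorem}[Spherical Hadwiger theorem]\label{thm:main}
Let $n\ge2$, and let $\nu\colon\CC(\R^n)\to\R$ be a continuous
$\SOn n$-invariant valuation on the closed convex cones in $\R^n$. For any
choice of linear subspaces $L_i$ with $\dim L_i=i$,
\begin{equation}\label{eq:main}
 \nu(C)=\sum_{i=0}^n\nu(L_i)v_i(C),\qquad C\in\CC(\R^n),
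\end{equation}
and this is the only way to write $\nu$ as a linear combination of the conic
intrinsic volumes $v_0,\ldots,v_n$.
\end{theorem}

The difference $\mu$ of the two sides of \eqref{eq:main} vanishes on
subspaces. We show by induction on $n$ that this forces $\mu$ to vanish on
polyhedral cones (Theorem~\ref{thm:vanishing}). Let $P$ be a full-dimensional
polyhedral cone with facets $F_1,\ldots,F_m$, let $u$ be a generic unit
vector, and let $u_i$ be whichever of $\pm u$ points out of $P$ at $F_i$. The
\emph{cylinder} $P+\R u$ is the union of the non-overlapping cones $P$ and
$F_i+\R_+u_i$. For $n=3$ and $\pm u\notin P$, the picture on the sphere is a
lune circumscribed about a polygon, with each side of the polygon joined to
the tip of the lune that it faces. The induction hypothesis shows that $\mu$
vanishes on lower-dimensional cones, and so
\begin{equation}\label{eq:intro}
 \mu(P+\R u)=\mu(P)+\sum_{i=1}^m\mu(F_i+\R_+u_i).
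\end{equation}
The left-hand side is an invariant valuation of the projection of $P$ to
$u^\perp$. The mean over $u$ of the $i$th summand is an invariant valuation
of $F_i$. These valuations are defined in dimension $n-1$ and vanish on
subspaces, so they too are zero by induction. Hence $\mu(P)=0$.

The induction uses only boundedness and a measurability condition.
Continuity serves to verify these and to pass from polyhedral cones to
general ones.

\paragraph{Relation to previous work and historical remarks.}
Knoerr~\cite{Kno26a} smooths the valuation along the general linear group and
appeals to his Euclidean results on polytopes~\cite{Kno26b}. The other three
proofs are closer to this one. Each of them triangulates, establishes a
signed identity for a simplicial cone and an auxiliary apex, and averages over
the apex.

The averaging is due to Wang and Wu~\cite{WW26}. So is the idea that an
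averaged cone over a facet defines a valuation in one dimension less, to which
an induction hypothesis applies. We use both ideas. Wang and Wu apply them to
a cofactor identity for oriented simplices. They classify the simple
valuations by an induction starting from Cauchy's equation on the circle, and
obtain the general case from a second induction and extension theorems.
Fu~\cite[Section~4]{Fu26} adapts their method to monotone valuations. Averages
over a single hemisphere, and an induction within a class of bounded
valuations that need not be continuous, already occur in his work.

Lotz cancels the averaged terms by reflections, after one signed star
subdivision in~\cite[Theorem~3.8]{Lot26a} and after a signed decomposition into
$n!$ orthoschemes in~\cite{Lot26b}. In both cases reflection invariance has to
be proved first, by the incentre dissection from the theory of scissors
congruence~\cite{Sah79,KR97}. We take from~\cite[Section~2.3]{Lot26b} the
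normalisation on subspaces and the standard reduction to valuations that
vanish on lower-dimensional cones and on cones containing a line.

The simplification here comes from dissecting the cylinder around $P$ rather
than decomposing $P$. This is an ordinary dissection, for every
full-dimensional polyhedral cone and almost every direction, so simplices,
orientations and signs never enter. Each facet term has mean zero on its own,
so nothing has to be cancelled and the incentre dissection is not needed.
Finally, a single lemma gives both the standard reduction and the vanishing
of the facet terms, within the same induction. The geometry behind the
dissection is classical. It is a conic version of the division of facets into
front and back ones that underlies Cauchy's projection formula~\cite{KR97} and
the beneath--beyond construction~\cite[Section~5.2]{Gru03}.

\paragraph{Organization.}
Section~\ref{sec:cones} collects the background and reduces
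Theorem~\ref{thm:main} to Theorem~\ref{thm:vanishing}. The cylinder is
dissected in Section~\ref{sec:cylinders}, and the induction is carried out in
Section~\ref{sec:averaging}.

\paragraph{Notation.}
Subspaces and hyperplanes are linear. We use $\lin$ and $\pos$ for the linear
and the nonnegative hull, and put $\R_+=[0,\infty)$ and $Iu=\{tu:t\in I\}$ for
$I\subseteq\R$. The uniform probability measure on $\sphere{n-1}$ is $\sigma$.
The open hemisphere with centre $y$ is $S_y=\{u\in\sphere{n-1}:\ip{y}{u}>0\}$.

\section{Convex cones and valuations}\label{sec:cones}
For a Euclidean space $V$, let $\CC(V)$ be the set of nonempty closed convex
cones in $V$ with apex $0$. Let $\PP(V)$ be the subset of polyhedral cones,
that is, of finitely generated cones or, equivalently, finite intersections of
closed halfspaces. Nonzero cones are metrised by the Hausdorff distance of
their traces on the unit sphere, and $\{0\}$ is added as an isolated point.
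The cone generated by a finite $\eps$-net of the trace of $C$ is within
distance $\eps$ of $C$, so $\PP(V)$ is dense in $\CC(V)$.

\subsection{Valuations, dissections and intrinsic volumes}
A \emph{valuation} on $\CC(V)$ or $\PP(V)$ is a real function $\mu$ with
\[
 \mu(C)+\mu(D)=\mu(C\cup D)+\mu(C\cap D)
\]
for all $C,D$ such that $C$, $D$ and $C\cup D$ belong to its domain. It is
\emph{simple} if it vanishes on all cones of dimension less than $\dim V$.

Besides elementary polyhedral geometry and Fubini's theorem, we use two
standard facts without proof.
\begin{itemize}
 \item[(F1)] The space $\CC(\R^n)$ is compact~\cite[Theorem~3.1.3]{Sch22}.
 \item[(F2)] The conic intrinsic volumes $v_0,\ldots,v_n$ are continuous
 $\On n$-invariant valuations on $\CC(\R^n)$, and $v_i(L)=\delta_{ij}$ for
 every subspace $L$ of dimension $j$; see~\cite[Sections~2.3 and~4.2]{Sch22}
 and~\cite{AL17}.
\end{itemize}

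A \emph{dissection} of an $n$-dimensional cone $C\in\PP(\R^n)$ is a finite
family of $n$-dimensional polyhedral cones with union $C$ and pairwise
disjoint interiors. The next lemma is well known. We recall the usual proof by
cutting, as found for instance in~\cite[Lemma~3.2]{Lot26a}.

\begin{lemma}\label{lem:additivity}
If $\mu$ is a simple valuation on $\PP(\R^n)$ and $C_0,\ldots,C_m$ is a
dissection of $C$, then $\mu(C)=\mu(C_0)+\cdots+\mu(C_m)$.
\end{lemma}

\begin{proof}
The facet hyperplanes of $C,C_0,\ldots,C_m$ divide $\R^n$ into closed
$n$-dimensional cells $Z$. If $K$ is one of these cones, each cell either lies
in $K$ or meets $K$ in a lower-dimensional cone. Since $\mu$ is simple,
cutting a cone by a hyperplane gives two pieces whose values add up to the
value of the cone. Cutting by all the hyperplanes in turn therefore gives
$\mu(K)=\sum_{Z\subseteq K}\mu(Z)$. The claim follows because each cell
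contained in $C$ lies in exactly one $C_j$.
\end{proof}

\subsection{The residual valuation}
Let $\dim V\ge1$. We call a valuation $\mu$ on $\PP(V)$ \emph{admissible} if
\begin{itemize}
 \item[(a)] it is $\SOn V$-invariant, and also $\On V$-invariant in case
 $\dim V=1$;
 \item[(b)] it is bounded, and $g\mapsto\mu(gP)$ is a Borel function on
 $\GL V$ for each $P\in\PP(V)$.
\end{itemize}

\begin{theorem}\label{thm:vanishing}
An admissible valuation on $\PP(V)$ that vanishes on all subspaces of $V$ is
identically zero.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:vanishing}]
Put $\mu=\nu-\sum_i\nu(L_i)v_i$. By (F2), this is a continuous
$\SOn n$-invariant valuation that vanishes on each $L_i$, and hence on every
subspace. It is bounded by (F1). For a cone $P$ and $g\in\GL n$, the trace of
$gP$ on the sphere is the image of the trace of $P$ under
$x\mapsto gx/\|gx\|$. This map depends continuously on $g$, uniformly in
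$x\in\sphere{n-1}$, so $g\mapsto\mu(gP)$ is continuous.

Thus $\mu$ is admissible on $\PP(\R^n)$, and it vanishes there by
Theorem~\ref{thm:vanishing}. By density it vanishes on $\CC(\R^n)$, which is
\eqref{eq:main}. Finally, if $\nu=\sum_ic_iv_i$, then $c_j=\nu(L_j)$ by (F2).
\end{proof}

\section{Cylinder dissections}\label{sec:cylinders}
Let $P\in\PP(\R^n)$ be $n$-dimensional, with facets $F_1,\ldots,F_m$ and outer
unit normals $y_1,\ldots,y_m$, so that
\[
 P=\{x\in\R^n:\ip{y_i}{x}\le0\text{ for all }i\},\qquad F_i=P\cap y_i^\perp.
\]
Call $u\ne0$ \emph{generic} if it lies in none of the hyperplanes $y_i^\perp$.
In that case, define $u_i\in\{u,-u\}$ by $\ip{y_i}{u_i}>0$.

\begin{lemma}\label{lem:cylinder}
For generic $u$, the cones $P$ and $C_i=F_i+\R_+u_i$, $1\le i\le m$, form a
dissection of $P+\R u$.
\end{lemma}

\begin{proof}
These cones are polyhedral, $n$-dimensional and contained in $P+\R u$. For
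$x\in P+\R u$, the line $x+\R u$ meets $P$ in a nonempty closed interval,
possibly unbounded. Let $p(x)$ be the point of this interval nearest to $x$.

Suppose that $x\notin P$. Then $x$ violates one of the inequalities that are
tight at $p(x)$, since otherwise a short step from $p(x)$ towards $x$ would
stay in $P$. So for some $i$ we have $p(x)\in F_i$ and $\ip{y_i}{x-p(x)}>0$.
This gives $x-p(x)\in\R_+u_i$ and $x\in C_i$. Hence the cones cover $P+\R u$.

Now let $x$ be any point of $C_i$, say $x=q+tu_i$ with $q\in F_i$ and
$t\ge0$. All points $q+su_i$ with $s>0$ violate the $i$th inequality, so
$p(x)=q\in F_i$. It follows that
\[
 P\cap C_i\subseteq F_i,\qquad
 C_i\cap C_j\subseteq(F_i\cap F_j)+\R u\quad(i\ne j).
\]
As $\dim(F_i\cap F_j)\le n-2$, none of these sets has interior points.
\end{proof}

Following~\cite{Lot26b}, consider the condition
\begin{equation}\tag{A}\label{eq:A}
 \mu\text{ is simple and vanishes on every cone that contains a line through }0.
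\end{equation}
Since $P+\R u$ contains such a line, Lemmas~\ref{lem:additivity}
and~\ref{lem:cylinder} give the following identity.

\begin{corollary}\label{cor:facets}
If a valuation $\mu$ on $\PP(\R^n)$ satisfies \eqref{eq:A}, then for every
generic $u$,
\begin{equation}\label{eq:facets}
 \mu(P)=-\sum_{i=1}^m\mu(F_i+\R_+u_i).
\end{equation}
\end{corollary}

\section{Averaging and induction}\label{sec:averaging}
The induction hypothesis will be applied to three valuations on a hyperplane.
All three arise from the following variant of the coning transform of Wang and
Wu~\cite{WW26}.

\begin{lemma}\label{lem:descent}
Let $n\ge2$, let $\mu$ be admissible on $\PP(\R^n)$, and let $H=y^\perp$ for a
unit vector $y$. Let $I$ be one of $\{0\}$, $\R$, $\R_+$, and let $\tau$ be
either the point mass $\delta_y$ or the restriction of $\sigma$ to $S_y$. Then
\[
 \eta(D)=\int_{S_y}\mu(D+Iu)\dd\tau(u)
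\]
defines an admissible valuation on $\PP(H)$.
\end{lemma}

\begin{proof}
For $h\in\GL H$ and $u\in S_y$, let $g_{h,u}\in\GL n$ be the map that agrees
with $h$ on $H$ and sends $y$ to $u$. It depends continuously on $(h,u)$, and
\[
 hD+Iu=g_{h,u}(D+Iy).
\]
So $(h,u)\mapsto\mu(hD+Iu)$ is a Borel function, bounded by $\sup|\mu|$. Hence
$\eta$ is well defined, and it satisfies (b) by Fubini's theorem.

For fixed $u$, the isomorphism $H\times\R\to\R^n$, $(x,t)\mapsto x+tu$, takes
$D\times I$ to $D+Iu$. Thus $D\mapsto D+Iu$ commutes with unions and
intersections, and $\eta$ is a valuation.

To check (a), let $h\in\SOn H$, or $h\in\On H$ if $n=2$, and put
$g=g_{h,y}\in\On n$. Then $g$ preserves $\tau$. It also preserves $\mu$. For
$n\ge3$ this holds because $g\in\SOn n$. For $n=2$ it holds because every
planar convex cone has an axis of symmetry, so that its mirror images are
rotated copies of it. Substituting $gu$ for $u$, we obtain
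\[
 \eta(hD)=\int_{S_y}\mu\bigl(g(D+Iu)\bigr)\dd\tau(u)=\eta(D).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
We argue by induction on $n=\dim V$ and identify $V$ with $\R^n$. Let $\mu$ be
admissible and zero on subspaces. For $n=1$, the two rays have equal values by
(a), and these values add up to $\mu(\R)+\mu(\{0\})=0$. So $\mu=0$.

Let $n\ge2$, and let $y$ be any unit vector. By the induction hypothesis, a
valuation $\eta$ from Lemma~\ref{lem:descent} is zero as soon as it vanishes
on every subspace $L\subseteq y^\perp$. We use this three times.
\begin{enumerate}
 \item Take $I=\{0\}$ and $\tau=\delta_y$. Then $\eta(L)=\mu(L)=0$, so $\mu$
 vanishes on $\PP(y^\perp)$. As $y$ is arbitrary, $\mu$ is simple.

 \item Take $I=\R$ and $\tau=\delta_y$. Then $\eta(L)=\mu(L+\R y)=0$, so
 $\mu(D+\R y)=0$ for all $D\in\PP(y^\perp)$. A polyhedral cone $C$ containing
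 $\R y$ has this form, with $D=C\cap y^\perp$. As $y$ is arbitrary, $\mu$
 satisfies \eqref{eq:A}.

 \item Take $I=\R_+$ and $\tau=\sigma|_{S_y}$. The cone $L+\R_+u$ is a ray or
 contains a line, so $\eta(L)=0$ by \eqref{eq:A}. Therefore
 \begin{equation}\label{eq:mean-zero}
  \int_{S_y}\mu(D+\R_+u)\dd\sigma(u)=0\qquad\text{for all }D\in\PP(y^\perp).
 \end{equation}
\end{enumerate}

It remains to treat an $n$-dimensional cone $P\in\PP(\R^n)$. If $u$ is
uniformly distributed on $\sphere{n-1}$, then $u$ is almost surely generic,
and $u_i$ is uniformly distributed on the hemisphere $S_{y_i}$. Integrating
\eqref{eq:facets} and applying \eqref{eq:mean-zero} gives
\[
 \mu(P)=-2\sum_{i=1}^m\int_{S_{y_i}}\mu(F_i+\R_+u)\dd\sigma(u)=0.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The closing remark plays
no part in it.

\begin{remark}
For an $\On n$-invariant valuation $\mu$ already known to satisfy
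\eqref{eq:A}, Lotz~\cite[Theorem~4.4]{Lot26b} obtains $\mu=0$ from a
hypothesis weaker than (b), namely the $\sigma$-integrability of
\[
 \psi(a)=\mu\bigl(\pos(x_1(a),\ldots,x_n(a))\bigr),\qquad
 x_k(a)=(a_1,\ldots,a_k,0,\ldots,0).
\]
This also follows from Corollary~\ref{cor:facets}, by his method of iterating
along flags.

By \eqref{eq:A}, it is enough to consider an $n$-dimensional $P$ containing no
line. To each chain of faces $\{0\}=G_0\subset\cdots\subset G_n=P$ with
$\dim G_k=k$, attach the matrix $Q\in\On n$ whose $k$th column is the outer
unit normal, within $\lin G_k$, of the facet $G_{k-1}$ of $G_k$. For almost
every $u$, the vector $a=Q^Tu$ has nonzero entries for every chain. The
orthogonal projection of $u$ to $\lin G_k$ is $Qx_k(a)$, and we put
$w_k=\sgn(a_k)Qx_k(a)$. The valuation
$D\mapsto\mu(D+\pos(w_{k+1},\ldots,w_n))$ satisfies \eqref{eq:A} in
$\lin G_k$. Applying Corollary~\ref{cor:facets} to it, with cone $G_k$ and
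direction $Qx_k(a)$, successively for $k=n,\ldots,1$, gives
\[
 (-1)^n\mu(P)=\sum_{\text{chains}}\mu\bigl(\pos(w_1,\ldots,w_n)\bigr)
 =\sum_{\text{chains}}\sgn(a_1\cdots a_n)\,\psi(a).
\]
The second equality uses invariance and the fact that reversing one of $n$
independent generators changes the sign of $\mu$, because the two cones
dissect a cone containing a line. By invariance, $\psi$ is even in each
coordinate, so each summand is odd in $a_1$. If $\psi$ is integrable,
integration over $u$ gives $\mu(P)=0$.
\end{remark}

\end{document}
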